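\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[breaklinks]{hyperref}

\newcommand{\Lap}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of a mock modular summation formula]{A short proof of the summation formula for mock modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beckwith, Diamantis, Gupta, Rolen and Thalagoda expressed Riesz means of the coefficients of a harmonic Maass form of polynomial growth in terms of Bessel series. We prove their formula, with one sign corrected, by checking that its two sides have the same Laplace transform. No $L$-functions or contour integrals are used. A short localization argument then gives, in every weight, the larger range of validity that they obtained in weight $3/2$.
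\end{abstract}

\maketitle

\section{Introduction}
In this note, we give a short real-variable proof of the summation formula for mock modular forms of Beckwith, Diamantis, Gupta, Rolen and Thalagoda \cite[Theorem 4.1]{BDGRT}. The method and its origins are explained in Section~\ref{sec:general}. We first recall the example that led to the formula.

\subsection{Motivating example: Hurwitz class numbers}
Let $H(n)$ be the Hurwitz class number of discriminant $-n$. Zagier \cite{Zagier} showed that $\sum H(n)q^n$ becomes modular of weight $3/2$ once a non-holomorphic series is added to it. In \cite{BDGRT}, this is turned into an exact formula for the Riesz means of $H(n)$, which we recover as Theorem~\ref{thm:Hurwitz}. It has the following consequence, proved in \cite[Theorem 6.4]{BDGRT} with an extra $x^\epsilon$ in the error term.

\begin{theorem*}
If $\rho>1$, then as $x\to\infty$,
\begin{equation}\label{eq:asymptotic}
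\frac{1}{\Gamma(\rho+1)}\sum_{1\le n\le x}H(n)(x-n)^\rho=\frac{\pi^{3/2}x^{\rho+3/2}}{24\,\Gamma(\rho+\frac52)}+O(x^{\rho+1}).
\end{equation}
\end{theorem*}

A Voronoi formula for $H(n)$ with smooth test functions had been given earlier by Blomer and Corbett \cite{BC}.

\subsection{The general summation formula}\label{sec:general}
The formula of \cite{BDGRT} applies to harmonic Maass forms of polynomial growth of integral or half-integral weight. Its proof follows Chandrasekharan and Narasimhan \cite{CN}. One continues the $L$-function of Shankhadhar and Singh \cite{SS}, proves its functional equation, and estimates the special function $W_{1-k}(s)$ that occurs in it. One then needs two Perron formulas, a contour shift justified by the Phragm\'en--Lindel\"of principle, Mellin--Barnes integrals for Bessel functions, and a differentiation argument to reach the stated range. Later summation formulas of Diamantis and Pimm \cite{DP}, for forms of unrestricted growth, and of Beckwith and Karmakar \cite{BK}, for sesquiharmonic forms, are also derived from $L$-series.

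None of these steps is needed here. On the imaginary axis, the holomorphic part of the form is a superposition of exponentials $e^{-st}$, and so is the non-holomorphic part, up to a power of $s$. The Fricke involution replaces $e^{-st}$ by a rescaling of $e^{-t/s}$. After division by a power of $s$, the first exponential is the Laplace transform of a Riesz weight, and the second is that of a Bessel function. The Laplace transform of the summation formula is therefore the transformation law itself, and the formula follows because the Laplace transform is injective. This is Theorem~\ref{thm:main}. It covers the whole range of \cite[Theorem 4.1]{BDGRT}, and it corrects the sign printed there in front of the Bessel series (see Remark~\ref{rem:compare}).

The principle is classical. Doetsch \cite{Doetsch} and Bochner \cite{Bochner} passed from theta-type relations to Bessel sums, and Ivi\'c \cite{Ivic} proved Voronoi's identity by comparing Laplace transforms. The closest earlier work is \cite[Section 7]{BDGRT}. There, following \cite{CN}, the summation formula is assumed and its Laplace transform is computed in order to prove a converse theorem. Our point is that a computation of this kind already proves the direct theorem.

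In weight $3/2$, the formula is extended in \cite[Theorem 5.7]{BDGRT} to a range where the convergence may be only conditional. That proof uses a second summation formula, for the shadow, and the equiconvergence theorems of \cite{CN}. (In the classical setting, Berndt \cite{Berndt} gave a proof that avoids equiconvergence.) In Theorem~\ref{thm:extended} we obtain the extension in every weight from a form of Riemann's localization principle, which we prove in full.

Sections~\ref{sec:prelim} and~\ref{sec:forms} contain three short lemmas, and Section~\ref{sec:main} proves the summation formula. That proof does not depend on the last two sections, which treat the larger range (Section~\ref{sec:extend}) and class numbers (Section~\ref{sec:Hurwitz}).

\section{Analytic preliminaries and two special functions}\label{sec:prelim}
\subsection{Preliminaries}
We write $\Lap h(s):=\int_0^\infty h(x)e^{-sx}\,dx$, where $s$ is always real and positive. We need Lerch's uniqueness theorem, and we include its usual proof.

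\begin{lemma}\label{lem:Lerch}
Let $h$ be continuous on $(0,\infty)$. If $\Lap h(s)$ converges absolutely and vanishes for every $s>0$, then $h=0$.
\end{lemma}
\begin{proof}
Put $u=e^{-x}$ and take $s=1,2,\dots$. This shows that $h(-\log u)$ is integrable on $(0,1)$ and orthogonal to all polynomials. By the Weierstrass approximation theorem it is orthogonal to all continuous functions on $[0,1]$, so it is zero.
\end{proof}

We quote one standard fact about the Bessel function $J_\nu$. For the main theorem we use only its consequence $J_\nu(z)=O(z^{-1/2})$.

\begin{proposition}[{\cite[(10.17.3), (10.17.9)]{DLMF}}]\label{prop:Bessel}
For real $\nu$, the function
$$
J_\nu(z)-\sqrt{\frac{2}{\pi z}}\cos\left(z-\frac{\pi\nu}{2}-\frac\pi4\right)
$$
and its derivative are $O(z^{-3/2})$ as $z\to+\infty$.
\end{proposition}

\subsection{The Riesz and Bessel kernels}
For $x>0$ and $t\ge0$, set
$$
R_\nu(x,t):=\begin{cases}\dfrac{(x-t)^\nu}{\Gamma(\nu+1)}&t<x,\\ 0&t\ge x,\end{cases}
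\qquad\quad
\cJ_\nu(x,t):=\sum_{m=0}^\infty\frac{(-t)^m\,x^{\nu+m}}{m!\,\Gamma(\nu+m+1)}.
$$
Both equal $x^\nu/\Gamma(\nu+1)$ at $t=0$. For $t>0$, the power series of $J_\nu$ and Proposition~\ref{prop:Bessel} give
\begin{equation}\label{eq:Jbound}
\cJ_\nu(x,t)=\left(\frac xt\right)^{\nu/2}J_\nu\big(2\sqrt{xt}\big)\ll x^{\frac\nu2-\frac14}\,t^{-\frac\nu2-\frac14}
\end{equation}
when $xt$ is bounded away from $0$. If $\nu\ge-\frac12$, the bound holds for all $x,t>0$, because $J_\nu(z)=O(z^\nu)$ as $z\to0$.

\begin{lemma}\label{lem:pairs}
For $\nu>-1$ and $t\ge0$, the Laplace transforms of these kernels in $x$ are
$$
\Lap R_\nu(\cdot,t)(s)=s^{-\nu-1}e^{-st},\qquad \Lap\cJ_\nu(\cdot,t)(s)=s^{-\nu-1}e^{-t/s}.
$$
\end{lemma}
\begin{proof}
The first formula is Euler's integral for $\Gamma(\nu+1)$. For the second, apply Euler's integral to each term of the power series. This is allowed because the same computation with absolute values gives $s^{-\nu-1}e^{t/s}<\infty$.
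\end{proof}

\section{Harmonic Maass forms of polynomial growth}\label{sec:forms}
\subsection{Notation}
Let $k\in\frac12\mathbb Z$ and $N\in\mathbb N$, with $4\mid N$ if $k\notin\mathbb Z$. For $\tau$ in the upper half-plane, put $y=\operatorname{Im}\tau$ and $q=e^{2\pi i\tau}$. Powers take their principal values, and
$$
c:=\frac{2\pi}{\sqrt N}.
$$
Let $f$ be a harmonic Maass form of polynomial growth of weight $k$ on $\Gamma_0(N)$. This means that $f$ is smooth, transforms in weight $k$ with a character, is annihilated by the weight $k$ Laplacian, and grows at most polynomially at the cusps. Let
\begin{equation}\label{eq:Fricke}
g(\tau):=(f|w_N)(\tau)=N^{k/2}(N\tau)^{-k}f\left(-\frac1{N\tau}\right).
\end{equation}
As in \cite[Theorem 4.1]{BDGRT}, the Fourier expansions are taken to be
\begin{equation}\label{eq:Fourier}
\begin{aligned}
f(\tau)&=\sum_{n\ge0}a^+(n)q^n+a^-(0)y^{1-k}+\sum_{n\ge1}a^-(n)\Gamma(1-k,4\pi ny)q^{-n},\\
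g(\tau)&=\sum_{n\ge0}b^+(n)q^n+b^-(0)y^{1-k}+\sum_{n\ge1}b^-(n)\Gamma(1-k,4\pi ny)q^{-n},
\end{aligned}
\end{equation}
where $\Gamma(1-k,z)=\int_z^\infty w^{-k}e^{-w}\,dw$. They converge absolutely, since $f$ and $g$ are smooth. The proofs of Theorems~\ref{thm:main} and~\ref{thm:extended} use no modularity beyond \eqref{eq:Fricke}.

\subsection{The transformation law on the imaginary axis}
For a function $\varphi$ of the variable $t\ge0$, define
$$
A^+[\varphi]:=\sum_{n\ge0}a^+(n)\varphi(n),\qquad
A^-[\varphi]:=(2\pi)^{k-1}a^-(0)\varphi(0)+\sum_{n\ge1}a^-(n)\int_n^\infty\frac{\varphi(t)\,dt}{(t+n)^k}.
$$
Define $B^\pm[\varphi]$ in the same way from the coefficients $b^\pm(n)$.

\begin{lemma}\label{lem:modular}
For $s>0$ we have, with absolute convergence,
\begin{equation}\label{eq:modular}
A^+\big[e^{-st}\big]+s^{1-k}A^-\big[e^{-st}\big]
=i^kc^k\,s^{-k}B^+\big[e^{-c^2t/s}\big]+i^kc^{2-k}\,s^{-1}B^-\big[e^{-c^2t/s}\big].
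\end{equation}
\end{lemma}
\begin{proof}
The substitution $w=s(t+n)$ gives
$$
e^{ns}\,\Gamma(1-k,2ns)=s^{1-k}\int_n^\infty\frac{e^{-st}\,dt}{(t+n)^k}.
$$
Hence the left-hand side of \eqref{eq:modular} is, term by term, the expansion \eqref{eq:Fourier} of $f(\frac{is}{2\pi})$. In the same way, the right-hand side is $(ic/s)^k\,g(\frac{ic^2}{2\pi s})$. These are equal by \eqref{eq:Fricke} with $\tau=\frac{ic^2}{2\pi s}=\frac{2\pi i}{Ns}$.
\end{proof}

\section{The summation formula}\label{sec:main}
We keep the notation of \cite{BDGRT} for the weights attached to $a^-(n)$ and for the main term:
\begin{align*}
g_\rho(n,x)&:=\frac{2\pi i}{\Gamma(\rho+k)}\left(1+\frac nx\right)^\rho\int_{\frac{2n}{x+n}}^1v^{-k}(1-v)^{\rho+k-1}\,dv,\\
Q_\rho(x)&:=x^\rho\left(\frac{i^kb^+(0)(cx)^k}{\Gamma(\rho+k+1)}+\frac{2\pi i^kN^{\frac k2-1}b^-(0)x}{\Gamma(\rho+2)}-\frac{a^+(0)}{\Gamma(\rho+1)}-\frac{a^-(0)(2\pi x)^{k-1}}{\Gamma(\rho+k)}\right).
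\end{align*}

\begin{theorem}\label{thm:main}
Let $f$ and $g$ be as in Section~\ref{sec:forms}, and suppose that $b^\pm(n)=O(n^{\mu^\pm})$ with $\mu^\pm\ge0$. Let
$$
\rho>\rho_1:=\max\left\{0,\ 2\mu^++\tfrac32-k,\ 2\mu^-+\tfrac52-2k\right\}.
$$
Then for every $x>0$,
\begin{equation}\label{eq:main}
\begin{aligned}
&\frac1{\Gamma(\rho+1)}\sum_{1\le n\le x}a^+(n)(x-n)^\rho+\frac{x^\rho}{2\pi i}\sum_{1\le n\le x}a^-(n)g_\rho(n,x)-Q_\rho(x)\\
&\quad=\frac{i^kx^{\frac{\rho+k}2}}{c^\rho}\sum_{n\ge1}\frac{b^+(n)}{n^{\frac{\rho+k}2}}J_{\rho+k}\big(2c\sqrt{nx}\big)\\
&\qquad+\frac{i^kx^{\frac{\rho+1}2}}{c^{\rho+k-1}}\sum_{n\ge1}\frac{b^-(n)}{n^{\frac{\rho-1}2+k}}\int_0^{1/2}\frac{u^{k+\frac{\rho-3}2}}{(1-u)^{\frac{\rho+1}2}}J_{\rho+1}\left(2c\sqrt{\frac{nx(1-u)}u}\right)du.
\end{aligned}
\end{equation}
Both series converge absolutely and locally uniformly, and the right-hand side is $O\big(x^{\frac{\rho+k}2-\frac14}+x^{\frac\rho2+\frac14}\big)$.
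\end{theorem}

\begin{remark}\label{rem:compare}
(1) The hypothesis in \cite[Theorem 4.1]{BDGRT} is $\rho>\rho_0-\frac12$. Here $\rho_0=\max\{2+2\mu-k,\,k\}$ if $k\ge1$ and $\rho_0=3+2\mu-2k$ if $k<1$, where $\mu$ is the largest of the growth exponents of the four sequences $a^\pm(n),b^\pm(n)$. Since $\frac52-2k\le\frac32-k$ exactly when $k\ge1$, we always have $\rho_1\le\rho_0-\frac12$. So our range contains theirs.

(2) In \cite{BDGRT}, the two series carry the factor $-i^k$ instead of $i^k$. That sign is a slip. If both versions held, the left-hand side would vanish identically. But for the discriminant function $f=\Delta$, it equals $(x-1)^\rho/\Gamma(\rho+1)$ on $1<x<2$. The slip occurs at the substitution $s\mapsto k-s$ in their proof, which reverses both $ds$ and the direction of the line of integration.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Note that $\rho>0$ and $\rho+k>\frac32$. We will prove that
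\begin{equation}\label{eq:compact}
A^+\big[R_\rho(x,t)\big]+A^-\big[R_{\rho+k-1}(x,t)\big]
=i^kc^kB^+\big[\cJ_{\rho+k}(x,c^2t)\big]+i^kc^{2-k}B^-\big[\cJ_{\rho+1}(x,c^2t)\big].
\end{equation}
By Lemma~\ref{lem:pairs}, the termwise Laplace transform of \eqref{eq:compact} is \eqref{eq:modular} multiplied by $s^{-\rho-1}$. By Lemma~\ref{lem:Lerch}, it is therefore enough to check that each side is continuous in $x$ and that Fubini's theorem applies to its transform.

On the left, the kernels are continuous and vanish for $t\ge x$, which gives continuity. They are also nonnegative, so Fubini's theorem applies by the absolute convergence in Lemma~\ref{lem:modular}.

On the right, the terms with $n=0$ are multiples of positive powers of $x$. In the other terms we take absolute values and use \eqref{eq:Jbound}, together with $t\le t+n\le2t$. Up to constants, this gives the majorants
\begin{equation}\label{eq:majorant}
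x^{\frac{\rho+k}2-\frac14}\sum_{n\ge1}n^{\mu^+-\frac{\rho+k}2-\frac14}
\qquad\text{and}\qquad
x^{\frac\rho2+\frac14}\sum_{n\ge1}n^{\mu^-}\int_n^\infty t^{-k-\frac\rho2-\frac34}\,dt
\end{equation}
for all $x>0$. The first sum is finite because $\rho>2\mu^++\frac32-k$, and the second because $\rho>2\mu^-+\frac52-2k$. This gives continuity, justifies Fubini's theorem, and proves \eqref{eq:compact}. It also gives the convergence and the bound stated in the theorem.

Finally, \eqref{eq:main} is \eqref{eq:compact} written out. The four terms with $n=0$, collected on the left, give $-Q_\rho(x)$. The other terms of $A^+$ and $B^+$ give the sums involving $a^+(n)$ and $b^+(n)$. In $A^-$, the substitution $t+n=(x+n)v$ gives, for $n\le x$,
\begin{equation}\label{eq:grho}
\frac1{\Gamma(\rho+k)}\int_n^x\frac{(x-t)^{\rho+k-1}}{(t+n)^k}\,dt=\frac{x^\rho}{2\pi i}\,g_\rho(n,x).
\end{equation}
In $B^-$, the substitution $t+n=n/u$ gives
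\begin{equation}\label{eq:In}
I_n(x):=\int_n^\infty\frac{\cJ_{\rho+1}(x,c^2t)}{(t+n)^k}\,dt=n^{1-k}\int_0^{1/2}u^{k-2}\,\cJ_{\rho+1}\left(x,\frac{c^2n(1-u)}u\right)du.
\end{equation}
By the equality in \eqref{eq:Jbound}, the last line of \eqref{eq:main} is thus $i^kc^{2-k}\sum_{n\ge1}b^-(n)I_n(x)$.
\end{proof}

\section{Refining Theorem~\ref{thm:main}}\label{sec:extend}
We now lower the bound on $\rho$ by one. We say that $S$ is \emph{H\"older at $r_0$} if $S(r)-S(r_0)=O(|r-r_0|^\delta)$ near $r_0$ for some $\delta>0$. The next lemma is a form of Riemann's localization principle (cf.\ \cite[Chapter IX]{Zygmund}).

\begin{lemma}\label{lem:local}
Let $\lambda_n=2c\sqrt n$, $\theta\in\mathbb R$ and $\gamma_n=o(n^{-1/2})$. Suppose that $\sum_{n\ge1}\gamma_n\cos(\lambda_nr-\theta)$ converges in the sense of distributions on $r>0$ to a locally integrable function $S$. If $S$ is H\"older at $r_0>0$, then the series converges at $r_0$ to $S(r_0)$.
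\end{lemma}
\begin{proof}
Fix an even function $\phi\in C_c^\infty(-r_0,r_0)$ with $\phi(0)=1$, and put $D(v):=\int_{\mathbb R}\phi(u)\frac{\sin vu}{\pi u}\,du$. This function is odd. Its derivative $\frac1\pi\int_{\mathbb R}\phi(u)\cos(vu)\,du$ decreases rapidly and, by Fourier inversion, has integral $1$ over $v>0$. Hence
\begin{equation}\label{eq:D}
D(v)=\operatorname{sgn}v+O\big((1+|v|)^{-2}\big).
\end{equation}
For $T>0$, the function $\phi(u)\frac{\sin Tu}{\pi u}$ is an even test function, so termwise integration gives
$$
\int_{-r_0}^{r_0}S(r_0+u)\,\phi(u)\frac{\sin Tu}{\pi u}\,du=\sum_{n\ge1}\gamma_n\cos(\lambda_nr_0-\theta)\,\frac{D(T+\lambda_n)+D(T-\lambda_n)}2.
$$
Let $T\to\infty$. Since $\phi(u)(S(r_0+u)-S(r_0))/u$ is integrable, the left-hand side tends to $S(r_0)$ by \eqref{eq:D} and the Riemann--Lebesgue lemma. By \eqref{eq:D} again, the right-hand side is
$$
\sum_{\lambda_n\le T}\gamma_n\cos(\lambda_nr_0-\theta)+O\bigg(\sum_{j\ge0}\frac{\eta_j}{(1+|T-j|)^2}\bigg),\qquad\eta_j:=\sum_{j\le\lambda_n<j+1}|\gamma_n|.
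$$
As $j\to\infty$, the sum $\eta_j$ has $O(j)$ terms, each of size $o(1/j)$. So $\eta_j\to0$, and the error term tends to $0$.
\end{proof}

\begin{theorem}\label{thm:extended}
Let $f$, $g$ and $\rho_1$ be as in Theorem~\ref{thm:main}. Then \eqref{eq:main} holds for all $\rho>\rho_1-1$ and $x>0$, provided that $x\notin\mathbb N$ if $\rho\le0$. The first series on the right converges, and the second converges absolutely.
\end{theorem}
\begin{proof}
Put $\nu=\rho+k$. By hypothesis $\rho>-1$, and there is an $\epsilon\in(0,1)$ with
\begin{equation}\label{eq:eps}
\tfrac\nu2\ge\mu^++\tfrac14+\epsilon,\qquad k+\tfrac\rho2\ge\mu^-+\tfrac34+\epsilon.
\end{equation}
In particular, the integrals \eqref{eq:grho} and \eqref{eq:In} still converge absolutely, the latter locally uniformly in $x$. From the definitions,
$$
R_{\alpha+1}(x,t)=\int_0^xR_\alpha(w,t)\,dw\quad(\alpha>-1),\qquad\partial_x\cJ_{\alpha+1}=\cJ_\alpha,\qquad\partial_t\cJ_\alpha=-\cJ_{\alpha+1}.
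$$
We know \eqref{eq:compact} with $\rho+1$ in place of $\rho$, with locally uniform convergence. Differentiating it, we see that \eqref{eq:main} holds for $\rho$ in the sense of distributions on $x>0$.

Call a sequence of $C^1$ functions $e_n(x)$ \emph{negligible} if $e_n\ll n^{-1-\epsilon}$ and $e_n'\ll n^{-\frac12-\epsilon}$ on compact subsets of $(0,\infty)$. Its sum converges absolutely and is H\"older everywhere, since locally
$$
|e_n(x_1)-e_n(x_2)|\ll n^{-1-\epsilon}\min\big\{1,\sqrt n\,|x_1-x_2|\big\}\le n^{-1-\frac\epsilon2}|x_1-x_2|^\epsilon.
$$
Integration by parts gives
$$
c^2I_n(x)=\frac{\cJ_\rho(x,c^2n)}{(2n)^k}-k\int_n^\infty\frac{\cJ_\rho(x,c^2t)}{(t+n)^{k+1}}\,dt,
$$
and $c^2I_n'(x)$ is the same expression with $\cJ_{\rho-1}$ in place of $\cJ_\rho$. By \eqref{eq:Jbound}, we get $I_n\ll n^{-k-\frac\rho2-\frac14}$ and $I_n'\ll n^{-k-\frac\rho2+\frac14}$ on compact sets. So by \eqref{eq:eps}, the terms of the second series in \eqref{eq:main} are negligible. By Proposition~\ref{prop:Bessel} and \eqref{eq:eps}, the terms of the first series differ by a negligible sequence from
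$$
x^{\frac\nu2-\frac14}\,\gamma_n\cos\big(2c\sqrt{nx}-\theta\big),\qquad\gamma_n:=\frac{i^k\,b^+(n)}{c^\rho\sqrt{\pi c}\;n^{\frac\nu2+\frac14}}\ll n^{-\frac12-\epsilon},\qquad\theta:=\frac{\pi\nu}2+\frac\pi4.
$$

On the left of \eqref{eq:main}, the terms of index $n\ge1$ vanish for $x<n$, are smooth for $x>n$, and are $O(|x-n|^\rho+|x-n|^\nu)$ near $n$, where $\nu>0$. Hence the left-hand side is H\"older at every $x$ allowed in the theorem. Now move the negligible sums to the left, divide by $x^{\frac\nu2-\frac14}$ and put $x=r^2$. Lemma~\ref{lem:local} then shows that the identity holds pointwise at every such $x$.
\end{proof}

\begin{remark}
The range in \cite[Theorem 5.7]{BDGRT} is $k=\frac32$ and $\rho>\rho_0-\frac32$. It is covered for every $x>0$, because $\rho_0-\frac32\ge\max\{0,\rho_1-1\}$ in this weight. The formula is written there with the sum over $b^-(n)$ inside the integral. As in \cite[Remark 5.2]{BDGRT}, one passes between the two forms by the Serre--Stark theorem \cite{SSt} that holomorphic forms of weight $\frac12$ on $\Gamma_1(N)$ are linear combinations of unary theta series. Applied to the shadow of $g$, it shows that $b^-(n)$ is supported on $n=dm^2$ for finitely many $d$. The second sum in \eqref{eq:majorant} can then be replaced by $\sum_m m^{2\mu^--\rho-5/2}$, which is finite, so Fubini's theorem applies.
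\end{remark}

\section{Application to Hurwitz class numbers}\label{sec:Hurwitz}
Set $H(0)=-\frac1{12}$. Zagier's theorem \cite{Zagier} states that
$$
\cH(\tau):=\sum_{n\ge0}H(n)q^n+\frac1{8\pi\sqrt y}+\frac1{4\sqrt\pi}\sum_{m\ge1}m\,\Gamma\left(-\tfrac12,4\pi m^2y\right)q^{-m^2}
$$
is a harmonic Maass form of polynomial growth of weight $\frac32$ on $\Gamma_0(4)$. All exponents of $q$ that occur are $0$ or $3$ modulo $4$, and we split $\cH(\tau)=h_0(4\tau)+h_1(4\tau)$ accordingly. The next lemma is the usual relation for forms in the plus space (cf.\ \cite{Kohnen}).

\begin{lemma}
We have $i^{3/2}\,\cH|w_4=-\frac12h_0$.
\end{lemma}
\begin{proof}
We have $\cH(\frac{\tau\pm1}4)=h_0(\tau)\mp ih_1(\tau)$. The matrix $\left(\begin{smallmatrix}1&0\\\pm4&1\end{smallmatrix}\right)$ sends $\frac14(\tau\mp1)$ to $\frac14(-\frac1\tau\pm1)$, with automorphy factor $(\pm\tau)^{3/2}$. Therefore
$$
(h_0\mp ih_1)(-1/\tau)=(\pm\tau)^{3/2}\,(h_0\pm ih_1)(\tau).
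$$
Multiply these two equations by $\frac{1\pm i}2$ and add them, using $(-\tau)^{3/2}=i\tau^{3/2}$. The result is $\cH(-\frac1{4\tau})=(1+i)\tau^{3/2}h_0(\tau)$. Hence $\cH|w_4=\frac{1+i}{\sqrt8}h_0$, which is the claim.
\end{proof}

For $f=\cH$ we thus have $c=\pi$ and, for all $n\ge0$,
$$
i^{3/2}b^+(n)=-\tfrac12H(4n),\qquad i^{3/2}b^-(n)=-a^-(n).
$$
By the standard bound $H(n)\ll n^{1/2+\epsilon}$, we may take $\mu^+=\frac12+\epsilon$ and $\mu^-=\frac12$, so that $\rho_1=1+2\epsilon$. Theorem~\ref{thm:extended} and \eqref{eq:grho} now give the following.

\begin{theorem}\label{thm:Hurwitz}
For $\rho>0$ and $x>0$,
\begin{align*}
&\frac1{\Gamma(\rho+1)}\sum_{1\le n\le x}H(n)(x-n)^\rho+\frac1{4\sqrt\pi\,\Gamma(\rho+\frac32)}\sum_{1\le m\le\sqrt x}m\int_{m^2}^x\frac{(x-t)^{\rho+\frac12}}{(t+m^2)^{\frac32}}\,dt\\
&\quad=\frac{\pi^{\frac32}x^{\rho+\frac32}}{24\,\Gamma(\rho+\frac52)}-\frac{x^{\rho+1}}{4\sqrt2\,\Gamma(\rho+2)}-\frac{x^{\rho+\frac12}}{4\sqrt{2\pi}\,\Gamma(\rho+\frac32)}+\frac{x^\rho}{12\,\Gamma(\rho+1)}\\
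&\qquad-\frac1{2\pi^\rho}\sum_{n\ge1}H(4n)\left(\frac xn\right)^{\frac{2\rho+3}4}J_{\rho+\frac32}\big(2\pi\sqrt{nx}\big)\\
&\qquad-\frac{x^{\frac{\rho+1}2}}{4\pi^{\rho+1}}\sum_{m\ge1}\frac1{m^{\rho+1}}\int_0^{1/2}\frac{u^{\frac\rho2}}{(1-u)^{\frac{\rho+1}2}}J_{\rho+1}\left(2\pi m\sqrt{\frac{x(1-u)}u}\right)du.
\end{align*}
\end{theorem}

This is \cite[Theorem 6.3]{BDGRT}, with the coefficients of the first series written as $H(4n)$. Besides the sign in Remark~\ref{rem:compare}, it corrects two constants printed there: the factor $\frac3{16}$ becomes $\frac18$, and the exponent $\frac{2\rho+3}2$ of $n$ becomes $\frac{2\rho+3}4$.

\begin{proof}[Proof of \eqref{eq:asymptotic}]
For $\rho>1$, the two Bessel series contribute $O(x^{(\rho+1)/2})$ by Theorem~\ref{thm:main}. Since $\sum_{m\le\sqrt t}m(t+m^2)^{-3/2}\le t^{-1/2}$, the second sum on the left is
\[
\ll\int_0^x(x-t)^{\rho+\frac12}\,t^{-\frac12}\,dt\ll x^{\rho+1}.\qedhere
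\]
\end{proof}

\end{document}
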